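\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ann}{ann}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Classification by zero products]{The classification of separable $C^*$-algebras by their zero products alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T:A\to B$ be a bijection between separable $C^*$-algebras such that $ab=0$ exactly when $T(a)T(b)=0$. No linearity, additivity or continuity is assumed. If $A$ and $B$ are simple and non-unital, then they are $*$-isomorphic or $*$-anti-isomorphic. For infinite-dimensional unital simple algebras, the complete invariant is the hereditary kernel of a pure state, again up to passing to the opposite algebra. The same holds for range orthogonality, double orthogonality and two-sided zero products. For two arbitrary separable $C^*$-algebras, we determine exactly when such a bijection $T$ exists.
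\end{abstract}

\maketitle

\section{Introduction}

Call a bijection $T:A\to B$ between $C^*$-algebras a \emph{zero product isomorphism} if
\[
 ab=0\quad\Longleftrightarrow\quad T(a)T(b)=0\qquad(a,b\in A).
\]
Settling a conjecture of Araujo and Jarosz \cite{AJ}, Wong \cite{Wong} showed that a \emph{linear} zero product isomorphism is a bounded weighted algebra isomorphism. He also proved the corresponding result for range orthogonality, $a^*b=0$. Thus the linear structure and the zero products together determine a $C^*$-algebra. We ask what the zero products determine on their own, so that $T$ is merely a bijection of sets.

Such a map induces an isomorphism between lattices of annihilators. For von Neumann algebras these are the projection lattices, whose isomorphisms were studied by von Neumann \cite{vN}, Dye \cite{Dye}, Mori \cite{Mori}, and Ayupov and Kudaybergenov \cite{AK}. Dye's theorem extends to $AW^*$-algebras \cite{Hamhalter}. In all these cases annihilators are generated by projections. The annihilator lattice of a general $C^*$-algebra was used for type decompositions in \cite{Bice,AB}. For a related nonlinear problem on abelian and compact algebras, see \cite{KST}.

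We answer the question for all separable $C^*$-algebras in Theorem~\ref{thm:all}. The answer is most rigid for simple algebras, which may have no nonzero projections at all. By Theorem~\ref{thm:simple}, \emph{a non-unital separable simple $C^*$-algebra is determined among separable simple $C^*$-algebras by its zero products, up to isomorphism and anti-isomorphism}. In the unital case, what is determined is precisely the hereditary kernel of a pure state. This suffices to recover the $K$-theory, and to tell apart all UHF algebras and all irrational rotation algebras (Corollary~\ref{cor}). Theorem~\ref{thm:simple} also covers range orthogonality and the double orthogonality $a^*b=ab^*=0$.

We first recover a ring of quotients from the annihilators, adapting Mackey's use of modular pairs \cite{Mackey} and the coordinatization method of \cite{vN,Mori}. That ring comes with no norm, involution or scalar multiplication. The main work is to recover these by automatic continuity arguments of gliding hump type (Lemma~\ref{lem:rigid}), and to show that a non-unital separable simple algebra is isomorphic to each of its essential hereditary subalgebras (Lemma~\ref{lem:absorb}).

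The limits of this rigidity are real. Our results give zero product isomorphisms between the Cuntz algebra $\cO_2$ and $\cO_2\otimes\cK$, and between $C([0,1],M_n)$ and $C([0,1]^2,M_n)$ for every $n$.

\section{Results}

One-sided ideals need not be closed, and $XY$ denotes the additive span of products. A right ideal is \emph{essential} if it meets every nonzero right ideal. As in \cite{AM}, a hereditary subalgebra $C\subset A$ is \emph{essential} if the closed right ideal $CA$ is essential. For $0\ne x\in A$, functional calculus gives
\begin{equation}\label{eq:inv}
 wxc=c\quad\text{for some }w\in A,\ 0\ne c\in A_+ .
\end{equation}
Then $\overline{xcA}\subset xA$. Hence $C$ is essential exactly when it meets every nonzero hereditary subalgebra. An essential right ideal $R$ meets $\overline{(x^*x-t)_+A}$ whenever $0<t<\|x\|^2$, so
\begin{equation}\label{eq:norm}
 \|x\|=\sup\{\|xr\|:r\in R,\ \|r\|\le1\}\qquad(x\in A).
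\end{equation}
We also use the left-handed versions of these facts.

For the following standard facts see \cite[\S\S13--14]{Lam}, \cite[Chapter~9]{Goodearl} and \cite{AM}. The minimal unitization $A^1$ is nonsingular, so its maximal right ring of quotients $Q=Q(A)$ is regular and right self-injective. The \emph{right domain} $\{a\in A:qa\in A\}$ of each $q\in Q$ is essential. If $q\neq0$, then $qR\ne0\ne Lq$ for every essential right ideal $R$ and essential left ideal $L$ of $A$. The principal right ideals of $Q$ form a complete complemented modular lattice $\cL(Q)$. Finite joins are sums, and the sum of any family is essential in its join.

Each $q\in Q$ has a central cover $z(q)$, and $uAv=0$ exactly when $z(u)z(v)=0$. For a central idempotent $z$, the ideal $A_z=A\cap zQ$ is closed, and $Q(I)=zQ$ for every essential closed ideal $I$ of $A_z$. The elements $q$ whose \emph{left domain} $\{a\in A:aq\in A\}$ is essential form the maximal symmetric ring of quotients $S(A)$, and $S(A_z)=zS(A)$. So finitely many elements of $S(A)$ can be multiplied into $A$ by one element of $A$, from either side, without annihilating a prescribed nonzero element. We use this constantly.

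Put $\ann(X)=\{q\in Q:Xq=0\}$ and
\[
 \cP(A)=\{\ann(X):X\subset A\}\subset\cL(Q).
\]
Subsets of $A^1$ give nothing new, since $\ann(X)=\ann(AX)$. The map $P\mapsto P\cap A$ identifies $\cP(A)$ with the lattice of right annihilators in $A$. Hence a bijection preserving zero products, or range orthogonality, in both directions induces an order isomorphism $\cP(A)\to\cP(B)$.

\subsection*{Algebraic preparation}

\begin{lemma}\label{lem:pair}
Let $P\in\cP(A)$ and $x\in Q\setminus P$. There is a nonzero $N\in\cP(A)$ such that $N\subset xQ$, $N\cap P=0$ and $N+P\in\cP(A)$.
\end{lemma}
\begin{proof}
Take $u\in A$ with $uP=0\ne ux$. After multiplying $x$ on the right, we may assume that $x\in A$. By \eqref{eq:inv}, $wuxc=c\ne0$ for suitable $w,c$. Then $e=xwu$ satisfies $eP=0$ and $exc=xc\ne0$. Let $N$ be the least member of $\cP(A)$ containing $xc$. Since $(1-e)N=0$, we have $N\subset xQ$ and $N\cap P=0$.

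Let $q$ lie in the least member of $\cP(A)$ containing $N+P$, and let $y\in A$. If $yN=0$, then $ye(N+P)=0$, so $yeq=0$. Thus $eq\in N$. If $yP=0$, then $y(1-e)(N+P)=0$, so $y(1-e)q=0$. Thus $(1-e)q\in P$, and $q\in N+P$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every order isomorphism $\Phi:\cP(A)\to\cP(B)$ extends to a lattice isomorphism $\cL(Q(A))\to\cL(Q(B))$. If the extension is induced by a ring isomorphism $\Psi$, then $\Psi(S(A))=S(B)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pair}, every nonzero principal right ideal contains a nonzero member of $\cP$. So if $F\not\subset E$ in $\cL(Q)$, then $F$ contains a nonzero $N\in\cP$ with $N\cap E=0$.

For $N,P_1,P_2\in\cP$, we have $N\not\subset P_1+P_2$ if and only if some nonzero $N'\subset N$ in $\cP$ satisfies
\[
 N'\cap P_1=0,\qquad (N'\vee P_1)\cap P_2\subset P_1,
\]
the join being taken in $\cP$. Indeed, these conditions force $N'\cap(P_1+P_2)=0$. Conversely, apply Lemma~\ref{lem:pair} to $P_1$ and a nonzero $x\in N$ with $xQ\cap(P_1+P_2)=0$. Thus $\Phi$ and $\Phi^{-1}$ preserve the relation $N\subset P_1+P_2$.

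Fix $E\in\cL(Q(A))$. We claim that if $P_1,\dots,P_k\subset E$ and $M\in\cP(B)$ lies in $\sum_i\Phi(P_i)$, then $\Phi^{-1}(M)\subset E$. The case $k\le2$ has just been proved, and we use induction. If the claim fails, we may assume that $M\ne0$ and $\Phi^{-1}(M)\cap E=0$. Take $0\ne y=y_1+y_2\in M$ with $y_1\in\Phi(P_1)$ and $y_2\in\sum_{i>1}\Phi(P_i)$. Multiplying on the right by an idempotent, we arrange that $\ann(y)\subset\ann(y_2)$. Since $M\cap\Phi(P_1)=0$, we have $y_2\ne0$. Choose $M_2\in\cP(B)$ and $q$ with $0\ne y_2q\in M_2\subset y_2Q(B)$. By induction $\Phi^{-1}(M_2)\subset E$. Now $0\ne yq\in M\cap(\Phi(P_1)+M_2)$, so this intersection contains a nonzero $M'\in\cP(B)$. The case $k=2$ gives $\Phi^{-1}(M')\subset E$, a contradiction.

Let $\bar\Phi(E)$ be the join in $\cL(Q(B))$ of the $\Phi(P)$ with $P\subset E$. Their sum is essential in $\bar\Phi(E)$, so the claim shows that $\Phi(N)\subset\bar\Phi(E)$ exactly when $N\subset E$. Hence $\bar\Phi$ is an order isomorphism extending $\Phi$; its inverse is built from $\Phi^{-1}$.

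For the last assertion, it suffices to show that $q\in S(A)$ if and only if $\{y\in Q:qy\in P\}\in\cP(A)$ for all $P\in\cP(A)$. Let $q\in S(A)$ and $x\in A$, and let $L$ be the left domain of $xq$. Then $\ann(xq)=\ann(Lxq)\in\cP(A)$, which gives the condition.

Conversely, assume the condition, and let $b\in A$ with $bq\ne0$. Choose $d\in A$ with $0\ne bqd\in A$, and then $c,w\in A$ with $cbqdw=c\ne0$. Since $\ann(cbq)$ is a proper member of $\cP(A)$, it is annihilated by some nonzero $s\in A$. By regularity $s=tcbq$ with $t\in Q$. Then $tc=sdw\in A$, and $tcb$ is a nonzero element of $Ab$ in the left domain of $q$. So that domain is essential.
\end{proof}

\subsection*{Recovering the $C^*$-structure}

Call $A$ \emph{nowhere subhomogeneous} if it has no nonzero subhomogeneous closed ideal.

\begin{lemma}\label{lem:orth}
Let $A$ be nowhere subhomogeneous, and let $I_1,I_2,\dots$ be nonzero closed ideals. There are pairwise orthogonal nonzero positive elements $a_n\in I_n$.
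\end{lemma}
\begin{proof}
Call a hereditary subalgebra $H$ \emph{ample} if $H\cap J$ fails to be subhomogeneous for every nonzero closed ideal $J$. Since $A$ is ample, it suffices to find, for ample $H$ and a closed ideal $I\ne0$, a nonzero $a\in(H\cap I)_+$ such that $H'=\{x\in H:ax=xa=0\}$ is ample.

Suppose that $H\cap I$ contains a positive $e$ of norm one with $eAe$ commutative. Put $a=(e-\frac12)_+$ and $g=(\frac12-e)_+\in A^1$. In each irreducible representation, $e$ has rank at most one, so the kernel of $g$ has dimension at most one. Hence $\overline{g(H\cap J)g}\subset H'\cap J$ is not subhomogeneous.

If there is no such $e$, then no nonzero hereditary subalgebra of $H\cap I$ is subhomogeneous. Take $0\ne x\in H\cap I$ with $x^2=0$, and put $a=x^*x$. If $xJ=0$, then $H\cap J\subset H'$. Otherwise $H'\cap J$ contains $\overline{xJx^*}$, a nonzero hereditary subalgebra of $H\cap I$.
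\end{proof}

Two nonzero separable nowhere subhomogeneous $C^*$-algebras form a \emph{linked pair} if they are subrings of one ring $Q=Q(A)=Q(B)$, with $S(A)=S(B)=:S$. Each keeps its own norm, involution and scalar multiplication. At first only the rational scalars are known to agree.

In the next two lemmas, $(t_n)$ is a dense sequence in the unit sphere of $B$, and $c_n=(t_nt_n^*-\frac34)_+$.

\begin{lemma}\label{lem:uniform}
For a linked pair there are $u,v\in S$ with $0\ne uAv\subset B$.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:base}
 b\in B,\ \|b-t_n\|<\tfrac14\quad\Longrightarrow\quad c_n\in c_nbB.
\end{equation}
Indeed, let $f$ be continuous with $0\le f\le1$, equal to $0$ on $[0,\frac23]$ and to $1$ on $[\frac34,1]$. The element $k=f(t_nt_n^*)(bt_n^*-1)$ has norm less than $\frac14+\frac13$, and $c_nbt_n^*=c_n(1+k)$. Since $1+k$ is invertible, \eqref{eq:base} follows.

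Suppose that the lemma fails. Choose nonzero $v_n\in A\cap Ac_n$. By Lemma~\ref{lem:orth} there are pairwise orthogonal $a_n\in A_+$ with $a_n^2Av_n\ne0$. Choose $b_n\in B$ with $b_na_n\in B$ and $b_na_n^2Av_n\ne0$. By assumption, there is $x_n\in A$ with
\[
 y_n:=b_na_n^2x_nv_n\notin B .
\]
After dividing $x_n$ by a large integer, we may form $x=\sum_na_nx_nv_n$ in $A$. Then $y_n=b_na_nx$ for every $n$.

Since $x\in S(B)$, there is $b\in B$ of norm one with $xb\in B$. Hence $y_nb=(b_na_n)(xb)\in B$ for all $n$. Choose $n$ with $\|b-t_n\|<\frac14$. As $y_n\in Sc_n$, \eqref{eq:base} gives $y_n\in y_nbB\subset B$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $B\neq0$ be separable and $s\in S(B)$. There are $n$ and $K$ such that $\|sb\|\le K\|b\|$ whenever $b\in B_{z(c_n)}$ and $sb\in B$.
\end{lemma}
\begin{proof}
Suppose not. Let $R$ and $L$ be the right and left domains of $s$. The closed ideal $I_n$ generated by $c_n$ is essential in $B_{z(c_n)}$, so by \eqref{eq:norm}, $s$ is unbounded on $R\cap I_n$ for every $n$.

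We choose $x_n\in R$ and contractions $l_n\in L$ inductively. Put
\[
 \lambda_n=n+4\Bigl(1+\Bigl\|s\sum_{j<n}x_j\Bigr\|\Bigr),\qquad
 \varepsilon_n=2^{-n}\Bigl(1+\sum_{j<n}\|l_js\|\Bigr)^{-1}.
\]
Take $r\in R\cap I_n$ with $\|r\|\le\varepsilon_n/2$ and $\|sr\|>\lambda_n$. By \eqref{eq:norm}, choose $l_n$ with $\|l_nsr\|>\lambda_n$. There are an irreducible representation $\pi_n$ and a unit vector $\zeta_n$ with $\|\pi_n(l_nsr)^*\zeta_n\|>\lambda_n$. Since $l_nsr\in I_n$, we have $\pi_n(c_n)\ne0$, so $\|\pi_n(t_n^*)\eta_n\|>\frac34$ for some unit vector $\eta_n$. Kadison's transitivity theorem gives $w\in B$ with $\|w\|\le2$ such that $x_n=rw$ satisfies $\pi_n(l_nsx_n)^*\zeta_n=\lambda_n\eta_n$.

Put $x=\sum x_n$. Our choices give $\|l_nsx-l_nsx_n\|\le\lambda_n/4$. Take $b\in B$ of norm one with $sxb\in B$. For each of the infinitely many $n$ with $\|b-t_n\|<\frac14$, we get
\[
 \|sxb\|\ge\|\pi_n(b^*)\pi_n(l_nsx)^*\zeta_n\|\ge\lambda_n/2-\lambda_n/4\ge n/4,
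\]
which is absurd.
\end{proof}

The next lemma is related in spirit to Brown's work on quasi-multipliers \cite{BrownQM}.

\begin{lemma}\label{lem:inner}
Let $\rho:C\to B$ be a bounded injective algebra homomorphism between separable $C^*$-algebras. Suppose that $D=\rho(C)$ is closed and $DBD\subset D$. Put $R=\overline{DB}$. Then $C$ is $*$-isomorphic to $R\cap R^*$.
\end{lemma}
\begin{proof}
Let $h\in C$ be a strictly positive contraction. Choose continuous functions $\phi_n\ge0$ on $(0,1]$, supported in $[2^{-n-1},2^{-n+1}]$, with $\sum_{n\ge0}\phi_n^2=1$. Put $d_n=\rho(\phi_n(h))$ and $e_N=\sum_{n\le N}d_n^2$. Then $(e_N)$ is a bounded approximate identity for $D$, and it commutes with the $d_n$.

Finite sums $\sum\pm\phi_n$ have supremum norm at most $\sqrt2$. Averaging over the signs gives $\sum d_n^*d_n\le\kappa$ and $\sum d_nd_n^*\le\kappa$, where $\kappa=2\|\rho\|^2$. Let $g=\sum d_n^*d_n$, acting in the universal representation of $B$. For $r\in R$ we have $r=\sum d_n(d_nr)$, and therefore
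\begin{equation}\label{eq:g}
 \kappa^{-1}r^*r\le r^*gr\le\kappa r^*r .
\end{equation}
Put $L=\overline{BD}$. Each $ge_N$ is a finite sum lying in $L^*$, so $R^*g\subset L$. Hence $\langle r,r'\rangle=r^*gr'$ makes $R$ a Hilbert $B$-module $E$, with an equivalent norm.

We claim that the left ideal $R^*g$ is dense in $L$. If it annihilates a vector $\xi$, then
\[
 0=\langle g\xi,e_N\xi\rangle=\sum_n\langle d_n\xi,e_Nd_n\xi\rangle\longrightarrow\sum_n\|d_n\xi\|^2
\]
by dominated convergence. So $d_n\xi=0$ for all $n$, and $L\xi=0$. A closed left ideal is determined by the vectors that it annihilates in the universal representation, and the claim follows.

The rank-one operators on $E$ are the left multiplications by the elements $r_1r_2^*g$. These span a dense subspace of $\overline{RL}=D$. Since $e_N\in R$, the operator norm on $D$ is equivalent to its given norm. Thus $C\cong D\cong\cK(E)$ as complex algebras. By Gardner's theorem \cite{Gardner} that algebraically isomorphic $C^*$-algebras are $*$-isomorphic, $C$ is $*$-isomorphic to $\cK(E)$.

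Finally, choose $k\ge0$ with $R=\overline{kB}$. The map $kb\mapsto(kgk)^{1/2}b$ extends to a unitary from $E$ onto $\overline{(kgk)^{1/2}B}$, which equals $R$ by \eqref{eq:g}. Hence $\cK(E)\cong\cK(R)=R\cap R^*$.
\end{proof}

A \emph{real $*$-isomorphism} is a real-linear multiplicative bijection preserving adjoints.

\begin{lemma}\label{lem:rigid}
The algebras of a linked pair have real $*$-isomorphic essential hereditary subalgebras. If they are prime, the isomorphism can be taken linear or conjugate-linear.
\end{lemma}
\begin{proof}
For a nonzero central idempotent $z$, the pair $(A_z,B_z)$ is again linked. We call passing to it \emph{shrinking}. It suffices to obtain a linear or conjugate-linear $*$-isomorphism of essential hereditary subalgebras after finitely many shrinkings. For this then applies below every nonzero central idempotent, and we can take $c_0$-direct sums over a maximal orthogonal family.

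The ring $Q$ has a minimal right ideal exactly when $A$ has a minimal projection, and likewise for $B$. In that case, shrink to the central cover of such a right ideal. Both algebras then contain $\cK(\ell^2)$ as an essential ideal. So assume that there are no minimal projections.

\emph{Step 1: two bimodules.} Apply Lemma~\ref{lem:uniform} in both directions, shrinking each time. We obtain $u,v,u',v'\in S$, all with central cover $1$, such that $uAv\subset B$ and $u'Bv'\subset A$. Put
\[
 \cM=AvB\cap Au'B,\qquad \cN=BuA\cap Bv'A .
\]
Then $\cM$ is an $A$--$B$ bimodule, $\cN$ is a $B$--$A$ bimodule, $\cM\cN\subset A$ and $\cN\cM\subset B$.

Given $0\ne s\in S$, choose $a\in A$ with $0\ne sa\in A$, then $a'\in A$ with $saa'v\ne0$, and then $b\in B$ with $aa'vb\in B$ and $saa'vb\ne0$. The last element lies in $sB\cap AvB$. So $AvB$ is an essential right $B$-submodule of $S$. By this argument and its mirror images, $\cM\cap B$ and $\cN\cap A$ are essential right ideals, and $\cM\cap A$ and $\cN\cap B$ are essential left ideals, of the respective algebras. In later shrinkings we replace $\cM,\cN$ by their intersections with $zS$.

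\emph{Step 2: scalars and continuity.} We have $\cM\cN\ne0$. By functional calculus, there are $m_0\in\cM$ and $n_0\in\cN$ such that $a=m_0n_0$ is a positive contraction and the hereditary subalgebra $C_0=\{x\in A:ax=x=xa\}$ is nonzero. Put $b=n_0m_0$. The map $\rho(x)=n_0xm_0$ is a ring isomorphism from $C_0$ onto the Banach algebra $\{y\in B:by=y=yb\}$, with inverse $y\mapsto m_0yn_0$.

Kaplansky \cite{Kaplansky} proved that a ring isomorphism of semisimple Banach algebras is the direct sum of a finite-dimensional part, a linear part and a conjugate-linear part. The first is absent here, as $C_0$ has no minimal projections. By Johnson's uniqueness of norm theorem \cite{Johnson}, $\rho$ is bounded.

Take a nonzero positive $c$ in one of the other two summands. After replacing $B$ by its complex conjugate if necessary, we may assume that it is the linear one. For $\lambda\in\mathbb C$, the central element $\lambda_A-\lambda_B$ of $Q$ annihilates $\rho(c)$, hence $c$, hence $z(c)$. Shrink to $z(c)$. The scalar multiplications now agree. The elements $n_1=n_0c$ and $m_1=cm_0$ have central cover $1$, and $x\mapsto n_1xm_1=\rho(cxc)$ is bounded on $A$.

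For any $n\in\cN$ and $m\in\cM$, the linear map $x\mapsto nxm$ from $A$ to $B$ has closed graph. Indeed, suppose that $x_k\to0$ and $nx_km\to y$. For $m'\in\cM$ and $n'\in\cN$,
\[
 (n_1m')y(n'm_1)=\lim_k n_1\bigl((m'n)x_k(mn')\bigr)m_1=0 .
\]
Since $n_1,m_1$ have central cover $1$, this gives $\cM y\cN=0$, so $y=0$. Thus these maps are bounded. So are the maps $y\mapsto myn$ from $B$ to $A$: if $y_k\to0$ and $my_kn\to x$, then $n'xm'=\lim(n'm)y_k(nm')=0$ for all $n',m'$, so $x=0$.

\emph{Step 3: the norms.} For $j,k\ge1$, let $F_{jk}$ be the set of $x\in A$ such that
\[
 \|nxm\|_B\le k\|n\|_B\|m\|_B\qquad(n\in\cN\cap B,\ m\in\cM\cap B_{z(c_j)}).
\]
These sets are absolutely convex, and closed by Step~2. They cover $A$: apply Lemma~\ref{lem:bounded} to $x$, and compute $\|nxm\|_B$ by \eqref{eq:norm} on the right domain of $xm$ in $B$. By Baire's theorem, some $F_{jk}$ is a neighbourhood of $0$. Shrink to $z(c_j)$. Then \eqref{eq:norm}, used on both sides, gives $\|x\|_B\le K\|x\|_A$ on $A\cap B$ for some constant $K$.

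Suppose that $x_k\in A\cap B$ converges to $x$ in $A$. Then it converges to some $y$ in $B$. Step~2 gives $(\cN\cap B)(x-y)(\cM\cap B)=0$, so $x=y$. Repeat the argument with $A$ and $B$ exchanged, shrinking once more. Now $A\cap B$ is closed in both algebras, and the two norms are equivalent on it.

\emph{Step 4: a common subalgebra.} Put $R=\cN\cap A$ and $L=\cM\cap A$. Then $RL\subset A\cap B$ and $LBR\subset A$. So $J=\overline{RL}$ lies in $A\cap B$ and satisfies $JBJ\subset J$. Taking closures and adjoints in $A$, let
\[
 C=\overline R\cap\overline R^{\,*}\cap\overline L\cap\overline L^{\,*}.
\]
This is an essential hereditary subalgebra of $A$, and $C=C^2\subset J$. Moreover $CBC=C(CBC)C\subset CJC\subset C$.

The right ideal $CB$ is essential in $B$. Indeed, given $0\ne b\in B$, there are $a,a'\in A$ and $c\in C$ with $ba=ca'\ne0$. Choose $d\in B$ with $ad,a'd\in B$ and $bad\ne0$; then $bad\in bB\cap CB$. Lemma~\ref{lem:inner}, applied to the inclusion $C\to B$, shows that $C$ is $*$-isomorphic to an essential hereditary subalgebra of $B$.
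\end{proof}

\subsection*{The classification}

Call two elements of a ring \emph{equivalent} if they have the same left annihilator and the same right annihilator. The relations $ab=0$, $a^*b=0$ and $ab^*=0$ in a $C^*$-algebra depend only on the classes of $a$ and $b$. In a separable $C^*$-algebra, each nonzero class has the cardinality of the continuum.

For a locally compact Hausdorff space $X$, let $Z(X)$ be the ring of continuous complex functions on dense open subsets, two being identified if they agree on a dense open set. Then $Q(C_0(X,M_n))=M_n(Z(X))$; see \cite{FGL}. The idempotents of $Z(X)$ form the Boolean algebra $\mathrm{RO}(X)$ of regular open sets.

\begin{lemma}\label{lem:flex}
\begin{enumerate}
\item[(a)] Let $C$ be an essential hereditary subalgebra of a separable $C^*$-algebra $A$. There is a bijection $A\to C$ sending each element to an equivalent one.
\item[(b)] For second countable $X$, the ring $Z(X)$ depends up to isomorphism only on $\mathrm{RO}(X)$.
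\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to show that every class meets $C$, since a nonzero class then meets $C$ in continuum many elements. Given $a\in A$, choose $k,k'\ge0$ with
\[
 \overline{kA}=\{x:ax\in CA\},\qquad \overline{Ak'}=\{x:xa\in AC\}.
\]
These ideals are essential, so $k$ and $k'$ are not zero divisors. The element $c=aka^*k'a$ lies in $CA\cap AC=C$. If $yc=0$, then $(yaka^*)k'(yaka^*)^*=0$. Hence $yaka^*=0$, and so $ya=0$. Symmetrically, $cy=0$ implies $ay=0$. Thus $c$ is equivalent to $a$.

(b) We use Boolean-valued models \cite{KK}, following an idea of Kusraev \cite{Kusraev}. Put $\mathbb B=\mathrm{RO}(X)$. The commutative ring $Z(X)$ is regular, and its elements can be patched along any partition of unity in $\mathbb B$. It is therefore the descent of a field $F$ in $V^{(\mathbb B)}$, the truth value of $f=g$ being the largest idempotent annihilating $f-g$.

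A monic polynomial over $Z(X)$ has a root in $Z(X)$. Indeed, its number of distinct roots is locally constant on a dense open set, and there the roots are locally continuous. So $F$ is algebraically closed. Since $Z(X)$ contains $\mathbb C$ and has the same cardinality, $F$ contains the standard name $\check{\mathbb C}$ and is equinumerous with it inside $V^{(\mathbb B)}$. The countable chain condition makes $\check{\mathbb C}$ uncountable there. By Steinitz's theorem, $F\cong\check{\mathbb C}$. So $Z(X)$ is isomorphic to the descent of $\check{\mathbb C}$, which depends only on $\mathbb B$.
\end{proof}

Every nonzero subhomogeneous $C^*$-algebra has a nonzero ideal of the form $C_0(U,M_n)$. Take a maximal orthogonal family of such ideals in a separable algebra $A$, and let $A_\infty$ be its annihilator. We obtain an essential ideal
\begin{equation}\label{eq:dec}
 A_\infty\oplus\bigoplus_{n\ge1}C_0(X_n,M_n),
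\end{equation}
where $A_\infty$ is nowhere subhomogeneous. Any of the summands may be zero.

\begin{theorem}\label{thm:all}
Let $A$ and $B$ be separable $C^*$-algebras, with data $A_\infty,(X_n)$ and $B_\infty,(Y_n)$ as in \eqref{eq:dec}. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a zero product isomorphism $A\to B$.
\item[(b)] The lattices $\cP(A)$ and $\cP(B)$ are isomorphic.
\item[(c)] $A_\infty$ and $B_\infty$ have real $*$-isomorphic essential hereditary subalgebras, and $\mathrm{RO}(X_n)\cong\mathrm{RO}(Y_n)$ for every $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (a) implies (b). Assume (b), and extend the isomorphism by Lemma~\ref{lem:extend}. The extension matches the central idempotents, because the ideals $zQ$ are the elements of $\cL(Q)$ with a unique complement. Let $z_n$ and $z_\infty$ be the central covers of the summands in \eqref{eq:dec}.

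Say that a central idempotent $z\ne0$ has \emph{rank at least $k$} if $zQ$ contains $k$ independent principal right ideals, each with central cover $z$. This notion is preserved by lattice isomorphisms. If $zQ=M_n(R)$ with $R$ abelian regular, then the rank is exactly $n$, as one sees by passing to a division ring quotient of $R$. This applies whenever $0\ne z\le z_n$. If instead $0\ne z\le z_\infty$, then $A_z$ has irreducible representations of dimension at least $k$ for every $k$. By Glimm's lemma, it contains $k$ orthogonal nonzero positive elements generating the same closed ideal. So there are central idempotents of arbitrarily large rank below $z$.

It follows that the lattice determines each $z_n$ and $z_\infty$. Hence $\mathrm{RO}(X_n)\cong\mathrm{RO}(Y_n)$, and the isomorphism restricts to one between the lattices of $A_\infty$ and $B_\infty$. We may suppose that these algebras are nonzero.

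It also follows that $Q(A_\infty)$ has no nonzero direct factor $M_n(R)$ with $R$ abelian regular. A regular right self-injective ring with this property is a $3\times3$ matrix ring \cite[Chapter~10]{Goodearl}. By von Neumann's theorem \cite[Part~II, Theorem~4.2]{vN}, an isomorphism between the principal right ideal lattices of two regular rings, one of them a $3\times3$ matrix ring, is induced by a ring isomorphism. By Lemma~\ref{lem:extend}, this makes $(A_\infty,B_\infty)$ a linked pair. Lemma~\ref{lem:rigid} now gives (c).

Assume (c). By Lemma~\ref{lem:flex}(a), we may replace $A$ by $C\oplus\bigoplus_nC_0(X_n,M_n)$, and $B$ by $D\oplus\bigoplus_nC_0(Y_n,M_n)$, where $C$ and $D$ are real $*$-isomorphic. By counting, it suffices to find a bijection between the sets of equivalence classes which preserves zero products in both directions. The classes of a countable $c_0$-direct sum are the arbitrary sequences of classes of the summands, as rescaling shows. So we can treat each summand separately.

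Every element of $M_n(Z(X_n))$ is the product of an element of $C_0(X_n,M_n)$ and an invertible element of $Z(X_n)$. These two rings therefore have the same classes, with the same zero products. Lemma~\ref{lem:flex}(b) finishes the proof.
\end{proof}

The Boolean algebra $\mathrm{RO}(X_n)$ records only the number of isolated points of $X_n$ and whether they are dense.

\subsection*{Simple algebras}

\begin{lemma}\label{lem:absorb}
A non-unital separable simple $C^*$-algebra $A$ is $*$-isomorphic to each of its essential hereditary subalgebras $C$.
\end{lemma}
\begin{proof}
If $A\cong\cK$, then $C$ contains all minimal projections, so $C=A$. Assume that $A$ has no minimal projections, and put $L=AC$.

\emph{There is no strictly increasing sequence $L=L_1\subset L_2\subset\cdots$ of closed left ideals.} Suppose that there is one. Choose irreducible representations $\pi_n$ and unit vectors $\xi_n$ with $\pi_n(L_n)\xi_n=0\ne\pi_n(L_{n+1})\xi_n$. Let $(t_n)$ be dense in the unit sphere of $A$. Since $\pi_n$ is faithful, $\|\pi_n(t_n)\eta_n\|>\frac34$ for some unit vector $\eta_n$. By transitivity, we can choose $y_n\in L_{n+1}$ and $\lambda_n>0$ inductively with
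\[
 \pi_n(y_n)\xi_n=\lambda_n\eta_n,\qquad \|y_n\|\le2^{-n-2}\min\{1,\lambda_1,\dots,\lambda_{n-1}\}.
\]
The sum $y=\sum y_n$ satisfies $\|\pi_n(y)\xi_n-\lambda_n\eta_n\|\le\lambda_n/8$. If $\|b\|=1$ and $\|b-t_n\|<\frac14$, it follows that $\pi_n(by)\xi_n\ne0$, so $by\notin L$. Thus $Ay\ne0$ and $Ay\cap L=0$, although $L$ is essential.

\emph{For $0\ne c\in A_+$ there is $w\in\overline{cA}$ such that $L+Aw$ is dense in $A$.} Choose pairwise orthogonal nonzero positive $c_n\in\overline{cAc}$, and put $L_1=L$. If $L_n\ne A$, simplicity gives $w_n\in c_nA\setminus L_n$, and we put $L_{n+1}=\overline{L_n+Aw_n}$. This process stops, by the previous paragraph. The finite sum $w=\sum w_n$ satisfies $w^*w=\sum w_n^*w_n$, so $\overline{Aw}$ contains each $w_n$.

\emph{For $a\in A$ and $\varepsilon>0$, the open set $\{h\in A_+:\operatorname{dist}(a,Lh)<\varepsilon\}$ is dense in $A_+$.} It suffices to approximate a strictly positive $h_0$. For small $\delta>0$, the element $h_1=(h_0-\delta)_+$ is close to $h_0$, and $\|a-a'h_1\|<\varepsilon$ for some $a'\in A$. As $A$ is non-unital, $0$ is an accumulation point of the spectrum of $h_0$. So $h_1$ has a nonzero annihilator, which meets $C$. Take $0\ne c\in C_+$ with $ch_1=0$, and take $w$ as above. For $\lambda>0$, put
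\[
 g=1+\lambda w,\qquad h=gh_1g^* .
\]
For $l\in\overline{Ac}\subset L$ we have $lgh_1=\lambda lwh_1$. Since $c^{1/n}w\to w$, this shows that $Awh_1\subset\overline{Lgh_1}$. For $l\in L$ we have $lh_1=lgh_1-\lambda lwh_1$, so also $Lh_1\subset\overline{Lgh_1}$. Hence $Ah_1\subset\overline{Lgh_1}$, and $a'h_1g^*\in\overline{Lh}$. For small $\lambda$, the element $h$ is close to $h_1$ and satisfies $\operatorname{dist}(a,Lh)<\varepsilon$.

By Baire's theorem, there is $h\in A_+$ with $\overline{Lh}=A$. In particular, $h$ is strictly positive. Let $k$ be strictly positive in $C$, and put $x=kh$. Then $\overline{Ax}=\overline{Lh}=A$ and $\overline{xA}=CA$. The polar decomposition of $x$ gives
\[
 A=\overline{x^*Ax}\cong\overline{xAx^*}=C.\qedhere
\]
\end{proof}

Let $A$ be separable, simple and infinite-dimensional. If $A$ is non-unital, put $A^\circ=A$. Otherwise, choose a pure state $\varphi$ and let
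\[
 A^\circ=\{a\in A:\varphi(a^*a)=\varphi(aa^*)=0\}
\]
be its hereditary kernel. This is essential: a nonzero left ideal missing the left kernel of $\varphi$ would be minimal, and $A$ has no minimal left ideals. In either case, a proper essential hereditary subalgebra $C$ of $A$ is non-unital, and Lemma~\ref{lem:absorb} gives $C\cong C\cap A^\circ\cong A^\circ$. So $A^\circ$ is well defined up to isomorphism, and
\begin{equation}\label{eq:circ}
 C^\circ\cong A^\circ\quad\text{for every essential hereditary subalgebra }C\subset A .
\end{equation}

\begin{lemma}\label{lem:double}
Let $A$ and $B$ be simple and infinite-dimensional. Suppose that a bijection $A\to B$ preserves, in both directions, either the relation $a^*b=ab^*=0$ or the relation $ab=ba=0$. Then $\cP(A)\cong\cP(B)$.
\end{lemma}
\begin{proof}
Put $\Omega_A=\cP(A)\setminus\{0,Q\}$ and $W(P,P')=\{a\in A:a\in P,\ a^*\in P'\}$. For $P,P'\in\Omega_A$, simplicity shows that $P$ and $P'$ are the least members of $\cP(A)$ containing $W(P,P')$ and its adjoint, respectively. The polars of $Y\subset A$ under the two relations are $W(\ann(Y^*),\ann(Y))$ and $W(\ann(Y),\ann(Y^*))$. Every pair in $\Omega_A^2$ arises in this way, since $P\mapsto\ann((P\cap A)^*)$ is an orthocomplementation. So the polars other than $0$ and $A$ form a poset isomorphic to $\Omega_A^2$. Hence $\Omega_A^2\cong\Omega_B^2$.

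By Hashimoto's theorem \cite{Hashimoto}, two direct product decompositions of a connected poset have a common refinement. It therefore suffices to show that $\Omega_A$ is connected and directly indecomposable.

Connectedness is clear if $A$ is an algebra of compact operators. Otherwise $\cP(A)$ has no atoms. Let $P,P'\in\Omega_A$ with $P'\not\subset P$, and take $N\subsetneq P$ in $\Omega_A$. Two applications of Lemma~\ref{lem:pair} give a nonzero $N'\subset P'$ in $\cP(A)$ with $N'\cap P=0$ and $N+N'\in\cP(A)$. Since $(N+N')\cap P=N$, we have $N+N'\in\Omega_A$. This links $P$ to $P'$.

Suppose that $\Omega_A=U\times V$, where neither factor is a singleton. By connectedness there are $u_1<u$ in $U$. Lemma~\ref{lem:pair}, applied to $(u_1,v)<(u,v)$, gives $u_2\le u$ having no common lower bound with $u_1$. Likewise there are $v_1,v_2\in V$ with no common lower bound. Put $P=(u_1,v_1)$ and $N=(u_2,v_2)$. By Lemma~\ref{lem:pair}, we may decrease $N$ so that $N+P\in\cP(A)$. Then $N'=(u_2,v_1)$ lies in $N+P$, and $N'\cap P=0$. Therefore $(N'+P)\cap N\ne0$. But $N'+P\subset(u,v_1)$, which has no common lower bound with $N$.
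\end{proof}

\begin{theorem}\label{thm:simple}
Let $A$ and $B$ be infinite-dimensional separable simple $C^*$-algebras. Fix any one of the relations
\[
 ab=0,\qquad a^*b=0,\qquad a^*b=ab^*=0,\qquad ab=ba=0 .
\]
There is a bijection $A\to B$ preserving this relation in both directions if and only if $A^\circ$ is $*$-isomorphic to $B^\circ$ or to its opposite algebra. In particular, for non-unital $A$ and $B$, such a bijection exists if and only if $A\cong B$ or $A\cong B^{\mathrm{op}}$.
\end{theorem}
\begin{proof}
A bijection of this kind gives $\cP(A)\cong\cP(B)$, by Lemma~\ref{lem:double} in the last two cases. Here $A=A_\infty$ and $B=B_\infty$, so the proof of Theorem~\ref{thm:all} makes $(A,B)$ a linked pair. By Lemma~\ref{lem:rigid}, there is a linear or conjugate-linear $*$-isomorphism between essential hereditary subalgebras. Composing a conjugate-linear one with the adjoint gives a $*$-anti-isomorphism. Now apply \eqref{eq:circ}.

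Conversely, a linear or conjugate-linear $*$-isomorphism $A^\circ\to B^\circ$ preserves all four relations. So do the bijections $A\to A^\circ$ and $B\to B^\circ$ of Lemma~\ref{lem:flex}(a).
\end{proof}

\begin{corollary}\label{cor}
Let $A$ and $B$ be infinite-dimensional separable simple $C^*$-algebras.
\begin{enumerate}
\item[(a)] If there is a zero product isomorphism $A\to B$, then $A$ is stably isomorphic to $B$ or to $B^{\mathrm{op}}$. The converse holds if $A$ and $B$ are purely infinite.
\item[(b)] If $A$ and $B$ are both UHF algebras, or both irrational rotation algebras, then there is a zero product isomorphism $A\to B$ if and only if $A\cong B$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Brown's theorem \cite{Brown}, $A^\circ$ is stably isomorphic to $A$. If $A$ is purely infinite, then the non-unital algebra $A^\circ$ is stable \cite{Zhang}, so $A^\circ\cong A\otimes\cK$. This proves (a).

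In (b), let $\tau$ be the unique tracial state of $A$. The support of a pure state is a minimal projection in a type $\mathrm I_\infty$ summand of $A^{**}$, so $\tau$ vanishes on it. Hence $\tau$ restricts to the unique tracial state of $A^\circ$. The inclusion $A^\circ\subset A$ induces an isomorphism on $K_0$. So $A^\circ$, or its opposite, determines the subgroup $\tau_*(K_0(A))$ of $\mathbb R$. This subgroup is a complete invariant within each of the two classes \cite{Glimm,Rieffel}.
\end{proof}

No statement about continuity of $T$ itself is possible, since one may permute each equivalence class arbitrarily. Separability is used throughout the analytic part of the argument, and we do not know whether Theorem~\ref{thm:simple} has a nonseparable version. The linear theorem of \cite{Wong} needs no such hypothesis.

\section*{Disclosure of AI Use}

This paper, including its proofs, was produced by an AI system.

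\end{document}
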